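\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Po}{P_{\mathrm{out}}}
\newcommand{\pt}{\partial_\theta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}
\title{Outage Probability of Rayleigh Product Channels at Every Rate: a Lattice Equation Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Central limit theorems describe the outage probability of a Rayleigh product channel only at rates close to the ergodic capacity. In this paper, a closed-form expression covering the whole lower tail is derived for any number of factors and any matrix dimensions. Its relative error tends to zero, uniformly in the dimensions, the rate and the signal-to-noise ratio (SNR), when one explicit effective dimension grows. Its exponent is correct up to a logarithmic term for all parameter values. The main step is a non-asymptotic estimate of the Laplace transform of the capacity, obtained from an exact monotone lattice equation. For two $n\times n$ factors and Laplace variable $n$, the approximation is shown to break down precisely at SNRs of order $n^6$. The large-system finite-SNR diversity-multiplexing tradeoff follows in closed form.
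\end{abstract}

\section{Introduction}

When a Multi-Input Multi-Output (MIMO) signal has to cross layers with few scatterers, the channel matrix is a product of Gaussian matrices \cite{Ges,Mul}. The ergodic capacity of such channels is well understood \cite{Mul,Hoy,AIK}. Under slow fading, reliability is governed instead by the lower tail of the capacity.

Zheng \emph{et al.} \cite{Zheng} proved a Central Limit Theorem (CLT) for the capacity with two factors, and found the variance for equal numbers of transmit and receive antennas. Correlated factors and unequal dimensions were treated in \cite{ZYS,ZS}, with an $O(1/n)$ rate for the characteristic function in \cite{ZS}. Gaussian fluctuations of longer products are studied in \cite{GS}. At fixed dimensions and high SNR, the Diversity-Multiplexing Tradeoff (DMT) is due to Yang and Belfiore \cite{YB}, and Tian \cite{Tian} determined the small-ball asymptotics of the norm of the product. For a single factor, large deviations of the capacity were computed by Coulomb fluid and Painlev\'e methods \cite{Kaz,CM,LMC}.

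A CLT controls a window of bounded width around a mean of order $n$, where $n$ is the size of the matrices. At a fixed fraction of the mean, which is where the finite-SNR DMT is defined, the outage probability is of order $e^{-cn^2}$ and a CLT does not determine $c$. We are not aware of a formula for $c$ with two or more factors. We obtain both $c$ and the prefactor, without requiring the SNR or the dimension ratios to stay bounded (Proposition~\ref{propOut}). The capacity CLT of \cite{Zheng} is a boundary case of this result.

The proof rests on a differential-difference equation for the Laplace transform of the capacity. Identities of this kind are classical for Toda tau functions, and at integer arguments our transform is a hypergeometric tau function counting constellations \cite{OS,BCCG}. We use the equation as a monotone scheme for a Hamilton--Jacobi equation, in the spirit of \cite{CL}. The correction term $F_1$ below was suggested by the genus one formula for matrix models \cite{ACKM}, and is verified directly.

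Section~\ref{secModel} describes the model. Section~\ref{secStat} states the estimate of the Laplace transform, and Section~\ref{secLattice} proves it. Section~\ref{secOut} treats the outage probability and the DMT, and Section~\ref{secConc} concludes. Technical proofs are in the Appendices.

\emph{Notations.} $\Phi$ is the standard normal distribution function and $\Wr$ is the Wronskian in $\theta$. Unless stated otherwise, constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the number of factors $M$ and on the order of any derivatives involved.

\section{Rayleigh Product MIMO Channels}\label{secModel}

\subsection{Channel Model}

Let $\mb\Theta_j$, $1\le j\le M$, be independent $n_j\times n_{j-1}$ matrices with i.i.d.\ $\mc{CN}(0,1)$ entries. The channel is
\[
\mb H=(n_1\cdots n_M)^{-1/2}\,\mb\Pi,\qquad \mb\Pi=\mb\Theta_M\cdots\mb\Theta_1 .
\]
The model of \cite{Zheng} is the case $M=2$, $(n_0,n_1,n_2)=(T,S,R)$.

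Let $n=\min_jn_j$, and let $n+\nu_1,\dots,n+\nu_M$ be the other $M$ dimensions. By \cite{AIK,IK}, the logarithms $\xi_1,\dots,\xi_n$ of the nonzero eigenvalues of $\mb\Pi\mb\Pi^\dag$ have density proportional to
\begin{equation}\label{jpdf}
\det\big[e^{k\xi_j}\big]\det\big[\psi^{(k)}(\xi_j)\big],\qquad 0\le k<n,\quad 1\le j\le n,
\end{equation}
where $\psi$ is the density of $\sum_j\log g_j$ for independent $g_j\sim\mathrm{Gamma}(\nu_j+1)$.

\subsection{Channel Capacity and Outage}

With isotropic Gaussian input and SNR $\gamma$, the instantaneous capacity is $\mc I=\log\det(\mb I+\gamma\mb H\mb H^\dag)$, and $\Po(r)=\Pr\{\mc I\le r\}$. Put
\[
x=e^\theta=\frac{\gamma}{n_1\cdots n_M},\qquad F=\log\E\big[e^{-s\mc I}\big]\quad(s\ge0),\qquad G=-\pt F .
\]
When the dimensions are varied below, $x$ is held fixed.

\section{Statistics of Channel Capacity}\label{secStat}

\subsection{Fundamental Equations}

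We regard $s$ as one more dimension and set $(u_0,\dots,u_{M+1})=(n_0,\dots,n_M,s)$. Consider the system
\begin{equation}\label{fund}
u_j=w_j+\sum_{i\ne j}v_i,\qquad v_j=x\prod_{i\ne j}w_i,\qquad 0\le j\le M+1 .
\end{equation}
From its positive solution define
\[
\rho^2=x\prod_jw_j,\qquad b=\sum_jv_j,\qquad y_{ij}=\frac{\rho^2}{w_iw_j},\qquad K=\det\Big[\delta_{jl}+\sum_{i\ne j,l}y_{il}\Big].
\]
Since $w_j-v_j=u_j-b$ and $w_jv_j=\rho^2$, there are only two scalar unknowns, $b$ and $\rho$. The index $M+1$ is omitted, so $w=w_{M+1}$ and $v=v_{M+1}$. Let $a_i=v/w_i$ for $i\le M$, and
\begin{align*}
G_0&=\rho^2+\sum_{i<j}v_iv_j,\qquad
r_j=u_j\log\frac{u_j}{w_j}+\sum_{i\ne j}(u_i-u_j)\log(1+y_{ij})-Mv_j,\\
F_0&=\frac12\Big(MG_0-\sum_ju_jr_j\Big),\qquad
F_1=\frac1{12}\Big(\sum_j\log\frac{u_j}{w_j}-\sum_{i<j}\log(1+y_{ij})-\frac12\log K\Big),\\
\sigma^2&=\log\frac{\prod_i(1+a_i)}{1+\sum_ia_i},\qquad G_1=-\pt F_1 .
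\end{align*}
We write $r(s)$ for $r_{M+1}$. The \emph{effective dimension} is
\[
\ell=\big(\rho^2+J^2\big)^{1/2},\qquad J=\frac{b}{\sum_{i<j}y_{ij}} .
\]
If $w_{(1)}\le w_{(2)}\le\cdots$ are the ordered $w_j$, then $J\asymp w_{(2)}$ and $\ell\asymp\rho+w_{(2)}$.

The quantities are homogeneous when each $u_j$ has degree $1$ and $x$ has degree $-M$. The degree is $2$ for $F_0$ and $G_0$, $1$ for $\ell$ and $r_j$, and $0$ for $F_1$, $G_1$ and $\sigma$. Introduce the vector fields
\[
\partial=\frac{\partial}{\partial s},\qquad\delta=\sum_{j\le M}\frac{\partial}{\partial n_j},\qquad D=\partial+\delta,\qquad X=\pt-w\partial+v\delta .
\]

\begin{lemma}\label{lemId}
For real $u_j>0$, system \eqref{fund} has a unique positive solution, which extends smoothly to $u_j\ge0$. Moreover:
\begin{enumerate}
\item $\dd G_0=\rho^2\dd\theta+\sum_jv_j\dd u_j$, $\ \dd F_0=-G_0\dd\theta-\sum_jr_j\dd u_j$, and $\partial^2F_0=\sigma^2$.
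\item $m:=\partial\log v=\delta\log w=-D\sum_i\log(1+a_i)$ is negative, and $0<\partial w=1-\delta v<1$.
\item $XG_1=\rho^2(m^2+2Dm)/12$.
\item $G_0\le\min(n_0n_1,x\prod_ju_j)$. If some $u_j=0$, then $G_0=G_1=F_0=F_1=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{appId}.
\end{proof}

\subsection{Laplace Transform of the Capacity}

\begin{proposition}\label{propLap}
For all dimensions, all $\gamma>0$ and all $s\ge0$,
\[
\Big|\log\E\big[e^{-s\mc I}\big]-F_0-F_1\Big|\lesssim\log\big(1+\ell^{-2}\big).
\]
\end{proposition}
\begin{proof}
See Section~\ref{secLattice}.
\end{proof}

For example, if $M=n_0=n_1=s=\gamma=1$, then $F=-0.5169$ and $F_0+F_1=-0.5161$ to four decimals. The next result shows that the threshold $\ell\asymp1$ and the logarithmic growth below it cannot be improved in general.

\begin{corollary}\label{corSharp}
Let $M=2$ and $n_0=n_1=n_2=s=n$ with $3\mid n$. Then $|F-F_0-F_1|\lesssim\gamma^{1/3}/n^2$ for $1\le\gamma\le n^6$, while for $\gamma\ge n^6$,
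\[
F-F_0-F_1\ge\tfrac1{18}\log(\gamma/n^6)-O(1).
\]
\end{corollary}
\begin{proof}
Here $n=w+3v$ and $v=\gamma w^3/n^2$. For $\gamma\ge1$ this gives $w\asymp n\gamma^{-1/3}$ and $\ell\asymp n\gamma^{-1/6}$, which proves the first claim. Also $G_0=2n^2/3-nw+w^2/3$. By \eqref{G1} below, $G_1$ depends only on $\gamma$ and tends to $1/9$ as $\gamma\to\infty$.

By \cite{YB}, the DMT of this channel is piecewise linear, with value $(n-k)^2-\lfloor(n-k)^2/4\rfloor$ at integers $k$. Hence
\begin{equation}\label{yb}
\Po(r)=\gamma^{-n^2/3+o(1)}\quad\text{if $n$ is fixed, $\gamma\to\infty$ and }r/\log\gamma\to n/3 .
\end{equation}
Since $e^F\ge e^{-nr}\Po(r)$ and $G$ increases with $\theta$ (Lemma~\ref{lemLat}), we get $G\le2n^2/3$. Thus $G-G_0-G_1\le-1/18$ when $\gamma/n^6$ exceeds an absolute constant. Integrate in $\theta$.
\end{proof}

\section{Lattice Equation and Comparison Argument}\label{secLattice}

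This section proves Proposition~\ref{propLap}. Write $\mb n=(n_0,\dots,n_M)$ and $\mb1=(1,\dots,1)$, and put $G=0$ if some $n_j=0$. For a function $f(s,\mb n,\theta)$ let
\[
V[f]=f(s+1,\mb n)-f(s,\mb n),\qquad W[f]=s-f(s,\mb n)+f(s,\mb n-\mb1),\qquad \mc R[f]=V[f]W[f]-\pt f .
\]

\begin{lemma}\label{lemLat}
For $s>0$ we have $V[G]\ge0$, $W[G]\ge0$ and $\mc R[G]=0$. Also $0\le G\le x\prod_ju_j$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appLat}.
\end{proof}

The size of $\mc R[G_0+G_1]$ is expressed through
\[
p=v+w,\qquad z=v-w=b-s,\qquad Y=\frac{\sum_{i<j}y_{ij}}{1+\sum_{i<j}y_{ij}},\qquad\omega=\frac{v}{(\ell+v)^2}+\frac{w}{(\ell+w)^2}.
\]
We write $f\in S(A)$ if $|\partial^i\delta^jf|\lesssim A(\ell+w)^{-i}(\ell+v)^{-j}$ for all $i,j\ge0$.

\begin{lemma}\label{lemEst}
The following hold.
\begin{enumerate}
\item $Y\lesssim p/(\ell+p)$, $\ \omega\asymp p/(\ell+p)^2$, $\ \rho^2/(\ell+p)\lesssim\ell^2\omega$, $\ 0<\pt b\lesssim\ell$, $\ XY\ge0$ and $0\le-X\ell\lesssim\ell^2\omega$. The function $\ell_*=\max(\rho,2w_{(2)})$ satisfies $-\pt\log\ell_*\gtrsim Y$ almost everywhere.
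\item $f\in S(f)$ for $f=\ell,\ \ell+v,\ \ell+w,\ Y$. Also $G_1\in S(Y)$, $m\in S(Y/(\ell+p))$ and $\partial z,\delta z\in S(1)$.
\item Let $\ell$ exceed a sufficiently large constant. Let $g\in S(A)$, where $A$ is a constant multiple of $Y$ or $Y/\ell^2$, and suppose $A\lesssim\min(1,p)$ at the point considered. Then $f=G_0+G_1+g$ satisfies
\[
V[f]=v+O(p/\ell),\qquad W[f]=w+O(p/\ell),\qquad\mc R[f]=-Xg+O\big((Y/\ell+A)\,\omega\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{appEst}.
\end{proof}

We prove by induction on $M$ that
\begin{equation}\label{key}
|G-G_0-G_1|\lesssim\frac{Y}{1+\ell^2}.
\end{equation}
This suffices. Indeed $F$, $F_0$ and $F_1$ vanish as $\theta\to-\infty$, and by Lemma~\ref{lemEst}, integrating \eqref{key} in $\theta$ gives at most a constant times $\int_{\ell_*}^\infty\dd\lambda/(\lambda(1+\lambda^2))\asymp\log(1+\ell^{-2})$.

For $M=0$ take $\mb\Pi=\mb I_{n_0}$. Then $G=G_0=n_0sx/(1+x)$ and $G_1=0$. Now let $M\ge1$.

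\subsection{The Boundary $s\to\infty$}

Primes refer to the problem with $M-1$ factors in which $n_M$ plays the role of $s$. Integrating out $\mb\Theta_M$ shows that $F'=\log\E\exp(-x\operatorname{Tr}\mb\Pi\mb\Pi^\dag)$. Fix $\mb n$, and let $s\to\infty$ with $\theta+\log s\to\theta'\in[-\infty,\infty]$.

First, $G\to G'(\theta')$. For finite $\theta'$ this holds because $F\to F'$ by bounded convergence and $F$ is concave in $\theta$. For infinite $\theta'$ use monotonicity and $0\le G\le G'(\infty)$, which follows from $F(\theta)\ge F'(\theta+\log s)$.

Next, all $v_j$ and $\rho$ stay bounded, so $w=s-O(1)$ and $v\to0$. The numbers $w_0,\dots,w_M$ solve the primed system at $(\mb n-v\mb1,\theta+\log w)$, and $G_0=G_0'+v(s-w)$ there. Hence $G_0\to G_0'(\theta')$. The remaining quantities behave as follows.
\begin{itemize}
\item If $\theta'$ is finite, then $G_1$, $Y$ and $\ell$ tend to their primed values, by \eqref{G1} and the definitions.
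\item If $\theta'=-\infty$, then $Y\to0$ and $G_1\to0$.
\item If $\theta'=\infty$, then $xw\,w_{(2)}^M\le v_{(1)}$ forces $w_{(2)}\to0$. Since $\rho^2=v_{(2)}w_{(2)}$, we get $\ell\to0$.
\end{itemize}

\subsection{Contact Points}

Fix $(s,\mb n)$ and consider the finite lattice $(s+i,\mb n-k\mb1)$, where $0\le i\le N$ and $0\le k\le n$. Let $f$ vanish on the face $k=n$ and as $\theta\to-\infty$, and let $B\ge0$. To prove $|G-f|\le CB$, it suffices to prove
\[
|G-f|<CB+\varepsilon(1+e^\theta)
\]
for every $\varepsilon>0$, where $N$ may depend on $\varepsilon$.

Suppose this holds on the face $i=N$ but fails somewhere. At the first $\theta$ where it fails, equality holds at a point with $i<N$ and $k<n$. We call it a contact point. Put $f_\pm=f\pm CB$.

If $G>f$ at the contact point, then $0\le V[G]\le V[f_+]$, $0\le W[G]\le W[f_+]$ and $\pt G>\pt f_+$. So
\begin{equation}\label{up}
V[f_+]\ge0,\qquad W[f_+]\ge0,\qquad\mc R[f_+]>0 .
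\end{equation}
If $G<f$, then $V[G]\ge\max(V[f_-],0)$, $W[G]\ge\max(W[f_-],0)$ and $\pt G<\pt f_-$. So
\begin{equation}\label{down}
\mc R[f_-]<0\quad\text{provided that}\quad V[f_-]+W[f_-]\ge0 .
\end{equation}

\subsection{A Uniform Bound}

We first show that
\begin{equation}\label{crude}
|G-G_0|\lesssim1 .
\end{equation}
Let $\chi$ be a fixed smooth function equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For a large constant $\ell_0$ take
\[
f=G_0+\chi(\ell/\ell_0)G_1,\qquad B=2+\arctan z .
\]
For large $C$ and $N$, the required inequality on the face $i=N$ follows from the limits above and the induction hypothesis.

By Lemmas~\ref{lemId} and \ref{lemEst}, $\pt z>0$, $\partial z<0$ and $\delta z>0$. The functions $v$, $w$ and $\ell$ have bounded derivatives along $\partial$ and $\delta$. Also $Xv=v$ and $Xw=-w$ (Appendix~\ref{appId}), so
\begin{equation}\label{Xz}
\pt z-w\partial z+v\delta z=p .
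\end{equation}
Put $z_+=z-z(s+1,\mb n)$ and $z_-=z-z(s,\mb n-\mb1)$, and define $B_\pm$ in the same way. Then $B_\pm\asymp z_\pm/(1+z^2)$. Let
\[
\mc D=\pt B+B_+W[f]+B_-V[f].
\]
We claim that $V[f]+W[f]\ge0$ and $|\mc R[f]|\lesssim\mc D$.

\emph{Case $\ell\ge\ell_0$.} We have $z_+=-\partial z+O(1/\ell)$ and $z_-=\delta z+O(1/\ell)$. Apply Lemma~\ref{lemEst}(3) with $g=(\chi-1)G_1$. For large $\ell_0$ it gives $V[f]+W[f]>0$ and, with \eqref{Xz}, $\mc D\gtrsim p/(1+p^2)\gtrsim\omega$. The function $g$ vanishes for $\ell\ge3\ell_0$. Moreover $|XG_1|\lesssim\ell\omega$ by Lemma~\ref{lemId}(3), and $|X\chi|\lesssim\ell\omega$. Hence $|\mc R[f]|\lesssim\ell_0\omega$. From now on $\ell_0$ is fixed.

\emph{Case $\ell<\ell_0$.} Here $f=G_0$ at the point and at its two neighbors. Thus $V=V[f]$ and $W=W[f]$ are the averages of $v$ and $w$ over the two unit segments, and $\mc R[f]=VW-vw$. By Lemma~\ref{lemId}(2), $0\le v-V\le z_+$ and $0\le W-w\le z_-$. Therefore
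\[
-Wz_+\le\mc R[f]\le Vz_- ,
\]
which proves the claim when $p$ is bounded.

For large $p$, the bound $m=O(1/p)$ gives $VW=\rho^2(1+O(1/p))$, so $|\mc R[f]|\lesssim1/p$. Along both segments, $\pt z$ and $\min(v,w)$ are bounded. So \eqref{Xz} gives $z_+\ge1/2$ if $w>v$, and $z_-\ge1/2$ if $v>w$. In either case $\mc D\gtrsim1/p$, and the claim follows.

Finally, $V[f_\pm]=V[f]\mp CB_+$ and $W[f_\pm]=W[f]\mp CB_-$. The first two inequalities in \eqref{up} imply $\mc R[f_+]\le\mc R[f]-C\mc D/2$, and we always have $\mc R[f_-]\ge\mc R[f]+C\mc D$. For large $C$ this contradicts \eqref{up} and \eqref{down}. So \eqref{crude} holds.

\subsection{The Refined Bound}

Now take $f=G_0+G_1$. If all $y_{ij}\lesssim1$, then $x\prod_ju_j\lesssim\rho^2\lesssim Y\ell^2$, so $|G-f|\lesssim\rho^2+Y$. Together with \eqref{crude} and $Y\lesssim p/(\ell+p)$, this gives
\begin{equation}\label{apriori}
|G-f|\lesssim Y(1+\ell^2)\ \text{ always},\qquad|G-f|\lesssim\min(1,p)\ \text{ if }\ell\ge\ell_0 .
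\end{equation}
Take
\[
B=\frac Y\ell\Big(\frac2\ell-\frac1{\ell+v}+\frac1{\ell+w}\Big).
\]
Then $B\asymp Y/\ell^2$ and $B\in S(Y/\ell^2)$. This expression increases with $Y$ and decreases with $\ell$. Since $XY\ge0$ and $X\ell\le0$, we get $XB\ge Y\omega/\ell$.

Fix a large $\ell_1$. By \eqref{apriori}, for large $C$ we have $|G-f|\le CB$ wherever $\ell\le\ell_1$. For large $C$ and $N$, the required inequality on the face $i=N$ again follows from the limits above and the induction hypothesis.

A contact point therefore has $\ell>\ell_1$ and $CB\le|G-f|\lesssim\min(1,p)$. Lemma~\ref{lemEst}(3) applies there with $g=\pm CB$, with constants independent of $C$ and $\ell_1$. It gives $V[f_-]+W[f_-]>0$ and
\[
\pm\mc R[f_\pm]\le\frac{Y\omega}{\ell}\big(-C+O(1)+O(C/\ell_1)\big)<0 .
\]
This contradicts \eqref{up} and \eqref{down}. Hence $|G-f|\le CB$. With \eqref{apriori}, this proves \eqref{key} and Proposition~\ref{propLap}.

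\section{Asymptotic Capacity Distribution}\label{secOut}

\subsection{Outage Probability}

By Lemma~\ref{lemId}, $r(s)$ is strictly decreasing, $\pt r=v$, and
\begin{equation}\label{sr}
0<s\,r(s)\le-F_0\lesssim n_0n_1\log(2+\gamma n_0s)\qquad(s>0).
\end{equation}
So $r(s)$ decreases from $\mu=r(0)$ to $0$. At $s=0$ we have $b=b_0$, the root in $(0,n)$ of $b_0=x\prod_j(n_j-b_0)$, and
\[
\mu=\sum_{j\le M}n_j\log\frac{n_j}{n_j-b_0}-Mb_0,\qquad a_i=\frac{b_0}{n_i-b_0},\qquad\ell\asymp n-b_0 .
\]
For $M=2$ and $n_0=n_2$, the resulting $\sigma^2$ is the variance in \cite[Prop.~3]{Zheng}, with $\omega_r=-a_0$ in the notation used there.

For $0<r<\mu$, let $s$ solve $r(s)=r$. For $r\ge\mu$, let $s=0$. Evaluate all quantities at this $s$ and define
\[
E(r)=-F_0-sr,\qquad
\widehat P(r)=\begin{cases}\exp\big(-E(r)+F_1+s^2\sigma^2/2\big)\,\Phi(-s\sigma),&r<\mu,\\ \Phi\big((r-\mu)/\sigma\big),&r\ge\mu.\end{cases}
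\]

\begin{proposition}\label{propOut}
Fix $M\ge1$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\ell_\varepsilon$, depending only on $M$ and $\varepsilon$, such that
\[
\big|\Po(r)/\widehat P(r)-1\big|\le\varepsilon
\]
for all dimensions, SNRs and rates with $\ell\ge\ell_\varepsilon$.
\item For all dimensions, SNRs and rates,
\[
\big|\log\Po(r)+E(r)\big|\lesssim\log\big(2+\gamma+\max_jn_j+1/r\big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{appOut}.
\end{proof}

In the regime of \cite{Zheng}, the condition on $\ell$ holds automatically.

\begin{corollary}\label{corAll}
If $\gamma$ is fixed and $n\to\infty$ with $\max_jn_j/n$ bounded, then $\sup_{r\ge1}|\Po(r)/\widehat P(r)-1|\to0$.
\end{corollary}
\begin{proof}
Here constants may also depend on $\gamma$ and on the dimension ratios. Let $y=\max y_{ij}=x\prod_{k\ge3}w_{(k)}$. Then $y\lesssim1+s/n$ and $w_j\gtrsim u_j/(1+y)$. If $y\lesssim1$, then $\ell\gtrsim n$. Otherwise $s\ge n$ and $\rho^2=yw_{(1)}w_{(2)}\gtrsim n^3/s$. For $r\ge1$, \eqref{sr} gives $s\lesssim n^2\log n$. So $\ell\to\infty$ uniformly.
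\end{proof}

Large dimensions alone do not suffice when the SNR is unrestricted. In the setting of Corollary~\ref{corSharp}, fix $n$, take $r=r(n)$ and let $\gamma\to\infty$. Then $r/\log\gamma\to n/3$ and $\sigma^2=O(\log\gamma)$, so $\widehat P=\gamma^{-n^2/3-1/9+o(1)}$. By \eqref{yb},
\[
\Po/\widehat P=\gamma^{1/9+o(1)} .
\]
Thus the first part of Proposition~\ref{propOut} is false without a restriction such as $\ell\to\infty$, and the term $\log\gamma$ in the second part is needed.

\subsection{Finite-SNR Diversity-Multiplexing Tradeoff}

As in \cite{Zheng}, the diversity gain at multiplexing gain $\alpha n$ is $d=-\frac{\dd}{\dd\log\gamma}\log\Po(\alpha\mu)$. The expression in \cite[Prop.~5]{Zheng} is based on the exponent $(\mu-r)^2/(2\sigma^2)$, with $\sigma$ taken at $s=0$. This is only the quadratic Taylor term of $E$ at $\mu$. It stays bounded as $r\to0$, whereas $E(r)\to\infty$.

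\begin{proposition}
Fix $\gamma$, $\alpha\in(0,1)$ and the ratios $n_j/n$, and let $s$ solve $r(s)=\alpha\mu$. As $n\to\infty$,
\[
d=G_0-\alpha sb_0+o(n^2).
\]
\end{proposition}
\begin{proof}
The function $n^{-2}\log\Po$ is concave in $(r/n,\log\gamma)$ by Appendix~\ref{appOut}. By Proposition~\ref{propOut}(2), it converges to $-E/n^2$, which is smooth for $r<\mu$ and independent of $n$. Hence its supergradients converge as well. Now use $\pt E=G_0$, $\partial E/\partial r=-s$ and $\pt\mu=b_0$.
\end{proof}

\section{Conclusions}\label{secConc}

We determined the outage probability of Rayleigh product channels, with exponent and prefactor in closed form, whenever the effective dimension is large. The exponent is accurate up to a logarithm for all parameters, and it yields the finite-SNR DMT. Some points remain open. We have a rate for the Laplace transform, but no explicit rate for the ratio $\Po/\widehat P$. Corollary~\ref{corSharp} shows that the condition $\ell\to\infty$ is sharp for one family, but we do not claim that it is necessary along every sequence. Our constants depend on the number of factors.

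\appendices

\section{Proof of Lemma~\ref{lemId}}\label{appId}

Put $t_j=v_j/\rho=\rho/w_j=\tan\phi_j$ with $0<\phi_j<\pi/2$, so that $y_{ij}=t_it_j$. Let
\begin{gather*}
p_j=v_j+w_j,\qquad\kappa_j=\sin\phi_j\cos\phi_j=\rho/p_j,\qquad\epsilon_j=e^{2\ii\phi_j},\\
q_j=\frac{1-\epsilon_j}2=\frac{t_j}{t_j+\ii},\qquad h_j=q_j(1-q_j)=-\ii\kappa_j\epsilon_j,\qquad Z=1-\sum_jq_j .
\end{gather*}
Then $\dd q_j=h_j\,\dd\log t_j$ and $\im Z=\sum_j\kappa_j>0$.

The Jacobian $\partial u/\partial w$ is the matrix in the definition of $K$. It equals $\operatorname{diag}(1+t_j^2)$ plus the rank two matrix $[t_l(\sum_it_i-t_l)-t_jt_l]_{jl}$. The determinant lemma gives
\begin{equation}\label{K}
K=|Z|^2\prod_j(1+t_j^2)>0 .
\end{equation}
The map $(w_j)\mapsto(u_j)$ of the open orthant is proper, because $u_j/w_j=1+\sum_{i\ne j}y_{ij}$ is a polynomial with nonnegative coefficients. So it is a diffeomorphism. It extends to the boundary since $K\gtrsim1$, see \eqref{Zsize}.

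We have $u_j=\rho(1/t_j+\sum_{i\ne j}t_i)$ and $x=\rho^{-M}\prod_jt_j$. Hence $X=t\,\partial/\partial t$ in the coordinates $(\rho,t_0,\dots,t_{M+1})$. Differentiating $w_j-v_j=u_j-b$, $w_jv_j=\rho^2$, $\rho^2=x\prod w_j$ and $b=\sum v_j$ gives
\begin{equation}\label{diff}
\Xi:=\dd\log\rho^2-\frac{\ii\,\dd b}\rho=\frac1Z\Big(\dd\theta+\frac\ii\rho\sum_jq_j\dd u_j\Big),\qquad\dd\log w_j=\frac{\dd u_j}{p_j}+\re(q_j\Xi).
\end{equation}
With $c_{ij}=\sin\phi_i\sin\phi_j\cos(\phi_i-\phi_j)/|Z|^2>0$ we also have
\begin{equation}\label{cij}
\pt\log w_j=\re\frac{q_j}Z=-\sum_{i\ne j}c_{ij},\qquad\re\frac1Z=1-\sum_{i\ne j}c_{ij},
\end{equation}
where the last sum is over ordered pairs.

\emph{Part 1.} The formula for $\dd G_0$ follows from $\sum v_j\dd u_j=\rho^2\sum\dd\log w_j+\dd\sum_{i<j}v_iv_j$. Since $u_i-u_j=(w_i-w_j)(1+y_{ij})$,
\[
(u_i-u_j)\,\dd\log(1+y_{ij})=v_j\,\dd\log\frac{v_j}{w_i}-v_i\,\dd\log\frac{v_i}{w_j}.
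\]
Summing over $i\ne j$ yields
\begin{equation}\label{dr}
\dd r_j=v_j\dd\theta+\log\frac{u_j}{w_j}\dd u_j+\sum_{i\ne j}\log(1+y_{ij})(\dd u_i-\dd u_j).
\end{equation}
So the form $G_0\dd\theta+\sum r_j\dd u_j$ is closed. It is homogeneous of degree $2$, and Euler's identity gives the primitive $-F_0$. Equation \eqref{dr} also gives $\partial^2F_0=\sigma^2$.

\emph{Part 2.} By \eqref{dr},
\[
\partial DF_0=\log\frac ws,\qquad\delta DF_0=\log v-\theta-\sum_{i\le M}\log n_i,\qquad\partial\delta F_0=-\sum_i\log(1+a_i).
\]
Thus the three expressions for $m$ all equal $\partial\delta DF_0$. By \eqref{diff} and \eqref{cij},
\begin{equation}\label{m}
pm=\re\frac\epsilon Z-1=-\sum_{i,l\le M,\ i\ne l}c_{il}<0 .
\end{equation}
Next, $\delta v=\partial\delta G_0=1-\partial w$. With $Z'=Z+q$, \eqref{diff} gives
\begin{equation}\label{dw}
\partial w=\re\frac{(1-q)Z'}Z .
\end{equation}
Write $Z=Z_1+Z_2$ with $Z_1=(1-q)Z'$ and $Z_2=-q(1-Z')$. Then $\re(Z_1\overline{Z_2})=\kappa\im Z'>0$, so $0<\partial w<1$.

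\emph{Part 3.} Let $U=-\sum_jh_j\epsilon_j$. Equation \eqref{diff} gives
\begin{align*}
\pt\log t_j&=\frac12\re\frac{\epsilon_j}Z,&\pt Z&=\frac U{4Z}+\frac{\ii\im Z}{4\overline Z},\\
\rho D\log t_j&=\frac12\re\frac{\ii\epsilon_j}Z,&\rho DZ&=\frac{\ii U}{4Z}+\frac{\im Z}{4\overline Z}.
\end{align*}
It follows that $\pt\log(1+t_it_j)=-\re(q_iq_j/Z)$, also for $i=j$. By \eqref{K},
\[
12F_1=\sum_j\log\frac{u_j}{w_j}-\frac12\sum_{i,j}\log(1+t_it_j)-\log|Z| ,
\]
and therefore
\begin{equation}\label{G1}
G_1=\frac1{24}\re\Big(\frac1Z-Z+\frac U{2Z^2}\Big).
\end{equation}
Write $\epsilon/Z=\alpha+\ii\beta$ and $c=\cos2\phi$. Since $XZ=-h$ and $XU=-h(1-6h)$,
\begin{equation}\label{XG1}
12XG_1=\frac12\re\Big(h+\frac{h+6h^2}{2Z^2}+\frac{hU}{Z^3}\Big)=\kappa^2(1-2\alpha^2+2\beta^2)+\frac{\kappa c\alpha\beta}2+\frac12\re\frac{hU}{Z^3}.
\end{equation}
On the other hand, $\rho m=\kappa(\alpha-1)$ and $\nu:=\rho D\log\rho^2=\re(\ii/Z)=2\kappa\alpha-c\beta$. Furthermore
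\[
\rho D\kappa=-\frac{\kappa c\beta}2,\qquad\rho D\alpha=\kappa\beta^2-\frac{\alpha\nu}4+\frac1{4\kappa}\re\frac{hU}{Z^3}.
\]
Substituting these into $\rho^2(m^2+2Dm)=(\rho m)^2+2\rho D(\rho m)-\nu\rho m$ gives the right side of \eqref{XG1}.

\emph{Part 4.} Expand $n_0n_1$ using \eqref{fund} for the first bound. For the second, $G_0=\rho^2(1+\sum_{i<j}y_{ij})\le\rho^2\prod_j(u_j/w_j)$. If $u_j=0$, then $w_j=0$, only $v_j$ and the $y_{ij}$ can be nonzero, and $K=(1+\sum_iy_{ij})^2$. Hence $G_0=F_1=0$ for all $\theta$, and so $F_0=G_1=0$.

\section{Proof of Lemma~\ref{lemLat}}\label{appLat}

The shift $\mb n\mapsto\mb n\pm\mb1$ does not change $\psi$. Write $\tau_k(s)$ for $\E[e^{-s\mc I}]$ when the smallest dimension is $k$, with $\tau_0=1$. This is finite and positive for all real $s$. Put
\[
f_a(\theta)=\int(1+e^{\theta+\xi})^{-a}\psi(\xi)\,\dd\xi,\qquad\text{so that}\qquad(\pt+a)f_a=af_{a+1}.
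\]
In \eqref{jpdf}, row operations replace $e^{j\xi}$ by $e^{-j\theta}(1+e^{\theta+\xi})^j$. Andr\'eief's identity and integration by parts then give
\[
\tau_k(s)=\mathrm{const}\cdot e^{-k(k-1)\theta/2}\Wr(f_{s-k+1},\dots,f_s).
\]

Let $s$ be a non-integer, $a=s-n+1$ and $h=e^{a\theta}f_a$. Put
\[
A_k=\Wr(h,\dots,h^{(k-1)}),\qquad B_k=\Wr(h',\dots,h^{(k)}).
\]
These are nonzero constant multiples of $e^{(ka+k(k-1)/2)\theta}$ times $\tau_k(a+k-1)$ and $\tau_k(a+k)$, respectively.

For a list of functions $\mc F$, Jacobi's identity reads $\Wr(\Wr(\mc F,f),\Wr(\mc F,g))=\Wr(\mc F)\Wr(\mc F,f,g)$. Apply it with $\mc F=(h,\dots,h^{(n-2)})$ and $(f,g)=(h^{(n-1)},h^{(n)})$, with $\mc F=(h',\dots,h^{(n-1)})$ and $(f,g)=(h,h^{(n)})$, and with $\mc F=(h,\dots,h^{(n-2)})$ and $(f,g)=(1,h^{(n-1)})$. This gives
\begin{align*}
\pt G&=-(\log A_n)''=-\frac{A_{n+1}A_{n-1}}{A_n^2},\\
V[G]&=\Big(\log\frac{A_n}{B_n}\Big)'=-\frac{A_{n+1}B_{n-1}}{A_nB_n},\qquad
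W[G]=\Big(\log\frac{A_n}{B_{n-1}}\Big)'=\frac{A_{n-1}B_n}{A_nB_{n-1}} .
\end{align*}
Hence $\mc R[G]=0$, and $V[G]$ and $W[G]$ never vanish. They are positive as $\theta\to-\infty$, because $G\sim x\prod_ju_j$ there. Integer $s$ follows by continuity.

Finally, let $\E_s$ denote expectation under the tilt $e^{-s\mc I}$. Since $0\le\pt\mc I\le\mc I$, we have $0\le G\le s\E_s[\mc I]\le s\E[\mc I]\le x\prod_ju_j$.

\section{Proof of Lemma~\ref{lemEst}}\label{appEst}

Recall that $\phi_{(1)}\ge\phi_{(2)}\ge\cdots$. Put $y=\max y_{ij}=t_{(1)}t_{(2)}$, so that $Y\asymp\min(1,y)$. Note that $\ell\asymp\rho/\sin\phi_{(2)}$.

\emph{Part 1.} We have $\sin\phi_{(2)}\le\sin\phi_{(1)}\cos(\phi_{(1)}-\phi_{(2)})$ and
\[
Ze^{-\ii\phi_j}=\cos\phi_j+\ii\sum_{i\ne j}\sin\phi_i\,e^{\ii(\phi_i-\phi_j)}.
\]
The imaginary part for $j=(2)$ gives $|Z|\ge\sin\phi_{(2)}$. The case $j=(1)$ gives $|Z|=\cos\phi_{(1)}+O(\sin\phi_{(2)})$. Hence
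\begin{equation}\label{Zsize}
|Z|\asymp\cos\phi_{(1)}+\sin\phi_{(2)}\asymp\cos(\phi_{(1)}-\phi_{(2)})=(1+y)\cos\phi_{(1)}\cos\phi_{(2)},\qquad
K\asymp(1+y)^2\prod_{k\ge3}(1+t_{(k)}^2).
\end{equation}
It follows that $c_{ij}\le c_{(1)(2)}\asymp Y$. By \eqref{cij} and \eqref{m},
\begin{equation}\label{zero}
|\pt w_j|\lesssim w_j,\qquad|\re(1/Z)|\lesssim1,\qquad|m|\lesssim Y/p .
\end{equation}
Also $\pt b=\rho\im Z/|Z|^2$ is positive and $O(\ell)$.

If $p/\ell$ is small, then $w=w_{(1)}$ and $y=v/w_{(2)}\lesssim p/\ell$. This proves the bound on $Y$. The next two claims follow from $\min(v,w)\le\rho\le\min(\ell,p)$.

Clearly $XY\ge0$. Let $e_k$ and $e_k'$ be the elementary symmetric polynomials of the $t_j$, with and without $t$. Then $J=\rho e_1/e_2$ and
\[
0\le-XJ=\rho t\,\frac{e_1'^2-e_2'}{e_2^2}\le\min(w,J^2/w)\lesssim\ell^2\omega .
\]
Finally, $-\pt\log w_{(2)}\ge c_{(1)(2)}\gtrsim Y$. If $\rho>2w_{(2)}$, then $\re Z\le-3/5$, so $-\pt\log\rho^2=-\re(1/Z)\gtrsim1$.

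\emph{Part 2.} We use the coordinates $(w_0,\dots,w_{M+1},x)$. Let $\eta=w_{(2)}/(1+y)$. The \emph{box} of a point is the set where each $w_j$ ranges over $[w_j,2w_j+\eta]$ and $x$ over $[x,2x]$. A \emph{weight} is a positive function that changes by a bounded factor on every box.

The $w_{(k)}$ with $k\ge2$ are weights. So are $y=x\prod_{k\ge3}w_{(k)}$, $Y$ and $w_j+\eta$. Increasing $w_{(1)}$ by $\eta$ increases each $y_{ij}$ by at most $1$, $\rho^2$ by at most $w_{(2)}^2$, and $v$ by at most $w_{(2)}$. Thus $1+y_{ij}$, $\ell$, $\ell+v$, $\ell+w$ and, by \eqref{Zsize}, $K$ are weights.

For a weight $A$, let $T(A)$ be the class of functions satisfying
\[
\Big|(x\partial_x)^k\prod_j\partial_{w_j}^{k_j}f\Big|\lesssim A\prod_j(w_j+\eta)^{-k_j}\qquad\text{for all }k,k_j\ge0 .
\]
A polynomial of bounded degree that is $O(A)$ belongs to $T(A)$, by equivalence of norms on the rescaled box. By Leibniz's rule, the same holds for a rational function that is $O(A)$ and whose denominator is a weight. The coefficients $\partial w_j$, $\delta w_j$ and $\pt w_j$ are polynomials divided by $K$. We claim that
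\begin{equation}\label{vf}
|\partial w_j|\lesssim\frac{w_j+\eta}{\ell+w},\qquad|\delta w_j|\lesssim\frac{w_j+\eta}{\ell+v}.
\end{equation}

If $p/\ell$ is small, then $y$ is small, the Jacobian is $\mb I+O(y)$ and $\eta\asymp\ell$. So \eqref{vf} holds in this case.

Suppose $p\gtrsim\ell$. By \eqref{diff} and \eqref{zero},
\[
|Dw_j|=\Big|\re\frac{1-q_j}Z\Big|\lesssim\cos\phi_j\Big(1+\frac{\sin\phi_j}{|Z|}\Big).
\]
By \eqref{Zsize}, this is $O(w_j/\ell)$ unless $j=(1)$ and $t_{(2)}<1$. In that case it is $O(1/(1+y))=O(\eta/\ell)$. Now \eqref{vf} follows from \eqref{zero}, $|Xw_j|\le w_j$ and
\[
p\,\partial=vD+\pt-X,\qquad p\,\delta=wD-\pt+X,\qquad(\ell+v)(\ell+w)\asymp\ell(\ell+p).
\]

Consequently $\partial$, $\delta$ and $\pt$ map $T(A)$ into $T(A/(\ell+w))$, $T(A/(\ell+v))$ and $T(A)$, respectively. In particular $T(A)\subset S(A)$. This proves the claims for $\ell$, $\ell+v$, $\ell+w$ and $Y$. It also covers $\partial z$ and $\delta z$, which are bounded by \eqref{zero} and Lemma~\ref{lemId}(2).

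The function $F_1$ is a linear combination of terms $\log P$, where $P$ is a polynomial weight with $P-1\in T(YP)$. Hence $G_1\in T(Y)$. In the same way, $m=-D\sum_i\log(1+a_i)$ is $O(Y/\ell)$ and has a weight as denominator. With \eqref{zero}, this gives $m\in T(Y/(\ell+p))$.

\emph{Part 3.} For large $\ell$, Part 2 shows that $\ell$, $\ell+v$, $\ell+w$ and $Y$ change by bounded factors along the two unit segments. So Taylor's formula applies. Since $\partial v=vm$ and $\delta w=wm$,
\[
V[G_0]=v\Big(1+\frac m2+\frac{m^2+\partial m}6+\cdots\Big),\qquad W[G_0]=w\Big(1-\frac m2+\frac{m^2+\delta m}6-\cdots\Big).
\]
In each bracket, the term of order $k\ge1$ and the corresponding remainder are $O(Y\ell^{1-k}/(\ell+p))$. Expand the differences of $G_1$ as well, and sort $\mc R[G_0+G_1]$ by degree of homogeneity. The parts of degree $2$ and $1$ vanish. The part of degree $0$ is $\rho^2(m^2+2Dm)/12-XG_1=0$. By Part 1, the terms of degree at most $-2$ and the remainders are bounded by a constant times
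\[
\frac{\rho^2Y}{\ell^3(\ell+p)}+\frac{Y\omega}\ell+\frac{Y^2}{\ell(\ell+p)}\lesssim\frac{Y\omega}\ell .
\]

It remains to show that the part of degree $-1$ vanishes. For integer $s$, $e^F$ is the Laplace transform of the squared Frobenius norm of a product of $M+1$ Gaussian matrices with dimensions $u_0,\dots,u_{M+1}$. By Wick's formula, the $k$th cumulant of this norm is $\sum\prod_ju_j^{\#\pi_j}$. The sum is over transitive tuples in $S_k$ with $\pi_0\cdots\pi_{M+1}=\mathrm{id}$, and $\#$ counts cycles. This polynomial is symmetric in $u$. By the Riemann--Hurwitz formula, its homogeneous parts have degrees $Mk+2-2g$ with integers $g\ge0$.

The Taylor series of $G$ at $x=0$ is therefore $\sum_gG^{(g)}$, where $G^{(g)}$ is symmetric of degree $2-2g$. By Lemma~\ref{lemLat}, it solves $\mc R=0$ identically in $u$. The parts of degree $2$ and $0$ of this equation are also solved by the symmetric series of $G_0$ and $G_1$.

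Let $x^kf(u)$ be the lowest term of $G^{(g)}-G_g$, first for $g=0$ and then for $g=1$. It satisfies $s\,\partial f=kf$, so by symmetry $f$ is a multiple of $\prod_ju_j^k$. Comparing degrees forces $k=1$ and $g=0$, where both series begin with $x\prod_ju_j$. Hence $G^{(0)}=G_0$ and $G^{(1)}=G_1$. The part of degree $-1$ thus vanishes as a power series in $x$, and everywhere by analyticity.

Finally, adding $g\in S(A)$ changes $V$ by $\partial g+O(A/(\ell+w)^2)$ and $W$ by $-\delta g+O(A/(\ell+v)^2)$. So it changes $\mc R$ by
\[
-Xg+O\Big(A\omega+\frac{A(Y+A)}{\ell(\ell+p)}\Big).
\]
The error is $O(A\omega)$, because $Y+A\lesssim\min(1,p)$. The stated estimates of $V[f]$ and $W[f]$ follow from the same expansions.

\section{Proof of Proposition~\ref{propOut}}\label{appOut}

The argument is the exponential tilting of Bahadur and Rao \cite{BR}. It needs two preparations.

\subsection{Log-Concavity}

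We show that $\Po$ is log-concave in $(r,\theta)$; see \cite{BKM} for related results. We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}. We also use that log-concave densities converging weakly to a continuous density converge pointwise \cite{CS}.

Up to a shift, the logarithm of a $\mathrm{Gamma}(a)$ variable is distributed as $-\sum_{k\ge0}(\mathsf e_k-1)/(a+k)$, with independent unit exponentials $\mathsf e_k$. For $f(\xi)=e^{a\xi}\mb1(\xi\le0)$ and ordered vectors $\xi,\zeta$, the determinant $\det[f(\xi_i-\zeta_j)]$ is $e^{a\sum(\xi_i-\zeta_i)}$ times the indicator that $\xi$ and $\zeta$ interlace. It is therefore log-concave in $(\xi,\zeta)$.

By Andr\'eief's identity and Pr\'ekopa's theorem, this property survives convolution. It also survives pointwise limits, so it holds for $\psi$. Taking $\zeta_j=j\varepsilon$, rescaling and letting $\varepsilon\to0$ shows that the second determinant in \eqref{jpdf} is log-concave on ordered vectors, up to a fixed sign. So is the first, which is $\prod_{i<j}(e^{\xi_j}-e^{\xi_i})$. Since $\mc I=\sum_j\log(1+e^{\theta+\xi_j})$ is convex in $(\xi,\theta)$, Pr\'ekopa's theorem gives the claim.

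\subsection{Variation in $s$}

We show that, for $\ell\ge1$ and $i\le M$,
\begin{equation}\label{slow}
|\partial\log w_i|+|\partial\log v|+|\partial\log\sigma|+|\partial F_1|\lesssim\sigma\ell^{-1/2}.
\end{equation}
By symmetry, assume $\phi_0\ge\dots\ge\phi_M$. Put $\lambda=\sin\phi\sin\phi_0\sin\phi_1/(\rho|Z|)$. We first bound the left side of \eqref{slow} by $O(\lambda)$.

Using $1-q-q_i=\cos(\phi-\phi_i)e^{\ii(\phi+\phi_i)}$ in \eqref{diff} gives
\[
\partial\log w_i=-\frac{\sin\phi\sin\phi_i}{\rho|Z|^2}\sum_{l\le M,\ l\ne i}\sin\phi_l\cos(\phi+\phi_i-\phi_l).
\]
If $\phi_{(1)}$ is one of the three angles, the cosine is $O(|Z|)$ by \eqref{Zsize}. Otherwise $\sin\phi_i\sin\phi_l\lesssim|Z|\sin\phi_0\sin\phi_1$. So $\partial\log w_i$, $\partial\log v$ and $\partial\log a_i$ are $O(\lambda)$.

Let $\sigma_0^2=a_0a_1/((1+a_0)(1+a_1))$. Direct differentiation gives $0\le a_i\,\partial\sigma^2/\partial a_i\lesssim\sigma_0^2$. Setting $a_i=0$ for $i\ge2$ then shows $\sigma^2\ge\sigma_0^2$. Hence $\partial\log\sigma=O(\lambda)$.

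In the coordinates of Appendix~\ref{appEst}, $w_i\partial_{w_i}F_1=O(1)$. Now increase $w$ alone by at most $(\rho^2+w_0w_1)/v$. Each $1+y_{ij}$ changes by a bounded factor, and so does $K$. Indeed, if $\rho^2\ge w_0w_1$, then $w$ at most triples. Otherwise $t_{(3)}^2\le3$ throughout, and $K\asymp(1+y)^2$. Equivalence of norms for polynomials gives
\[
|\partial_wF_1|\lesssim\frac v{\rho^2+w_0w_1}=\frac{t\sin\phi_0\sin\phi_1}{\rho\cos(\phi_0-\phi_1)}.
\]
By \eqref{dw}, $\partial w\le\cos\phi\,|Z'|/|Z|$. Also $|Z'|\asymp\cos(\phi_0-\phi_1)$, by \eqref{Zsize} for the primed system. Thus $\partial F_1=O(\lambda)$.

It remains to bound
\[
\frac{\lambda^2}{\sigma_0^2}=\frac{\sin\phi_0\sin\phi_1\cos(\phi-\phi_0)\cos(\phi-\phi_1)}{\rho^2|Z|^2}.
\]
If $\phi=\phi_{(1)}$ or $t_{(2)}\ge1$, this is $O(\ell^{-2})$ by \eqref{Zsize}. Otherwise $\phi_0=\phi_{(1)}$, and we have $\cos(\phi-\phi_0)\lesssim|Z|$, $\sin\phi_1\lesssim\rho/\ell$ and $\rho|Z|/\sin\phi_0\asymp w_0(1+y)\gtrsim n_0\ge1$. The ratio is then $O(1/\ell)$. This proves \eqref{slow} for $s>0$, and for $s=0$ by continuity.

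\subsection{Proof of Part 1}

Consider any sequence of parameters with $\ell\to\infty$, and fix $\tau\ge0$. By \eqref{slow} and a continuity argument, the quantities $\log v$, $\log w_i$ ($i\le M$), $\log\sigma$ and $F_1$ change by $o(1)$ on $[s,s+\tau/\sigma]$. Since $w$ increases with $s$ and $\rho^2=vw$, we have $\ell\to\infty$ uniformly on this interval.

Put $\zeta=(\mc I-r(s))/\sigma$. Proposition~\ref{propLap} and $\partial^2F_0=\sigma^2$ give
\[
\log\E_s\big[e^{-\tau\zeta}\big]=F(s+\tau/\sigma)-F(s)+\tau r(s)/\sigma\longrightarrow\tau^2/2 .
\]
So $\zeta$ converges weakly to a standard normal variable under the tilt. To see this, tilt once more by $e^{-\zeta}$ and apply the continuity theorem for moment generating functions. This settles the case $r\ge\mu$, where $s=0$.

For $r<\mu$,
\[
\Po(r)=e^{F+sr}\,\E_s\big[e^{s\sigma\zeta}\mb1(\zeta\le0)\big],\qquad F=F_0+F_1+o(1).
\]
By passing to subsequences, we may assume that $s\sigma$ converges in $[0,\infty]$. If the limit is finite, weak convergence shows that the expectation is asymptotic to $e^{s^2\sigma^2/2}\Phi(-s\sigma)$.

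Suppose $s\sigma\to\infty$, and let $\mathsf e$ be an independent unit exponential. Under the tilt, $\zeta+\mathsf e/(s\sigma)$ has the density
\[
\zeta'\mapsto s\sigma\,e^{-F-s(r+\sigma\zeta')}\,\Po(r+\sigma\zeta').
\]
This density is log-concave and converges weakly to the normal density. So its value at $0$ tends to $(2\pi)^{-1/2}$. Since $e^{s^2\sigma^2/2}\Phi(-s\sigma)\sim1/(s\sigma\sqrt{2\pi})$, we again obtain $\Po/\widehat P\to1$. The sequence was arbitrary, so Part 1 follows.

\subsection{Proof of Part 2}

Let $N=2+\gamma+\max_jn_j+1/r$. By \eqref{crude} and Lemmas~\ref{lemId} and \ref{lemLat}, $|G-G_0|\lesssim\min(1,x\prod_ju_j)$. Hence
\begin{equation}\label{logerr}
|F-F_0|\lesssim\log(2+\gamma n_0s)\qquad\text{for all }s\ge0 .
\end{equation}
By \eqref{sr}, the $s$ associated with $r$ is at most $N^{O(1)}$. The upper bound now follows from $\Po(r)\le e^{F+sr}$.

For the lower bound, let $s_0\ge0$ be a supergradient of $\log\Po$ at $r$. By concavity, $s_0r\le2|\log\Po(r/2)|$. This is at most $N^{O(1)}$, as is seen by requiring all entries of the $\mb\Theta_j$ to have modulus at most $N^{-C}$. With $s_1=s_0+1/r$,
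\[
e^{F(s_1)}=s_1\int_0^\infty e^{-s_1r'}\Po(r')\,\dd r'\le s_1r\,e^{1-s_1r}\,\Po(r).
\]
Convexity of $F_0$ gives $F_0(s_1)+s_1r\ge-E(r)$. Together with \eqref{logerr}, this yields $\log\Po(r)\ge-E(r)-O(\log N)$.

\begin{thebibliography}{99}
\bibitem{Ges} D. Gesbert, H. B\"olcskei, D. Gore, and A. Paulraj, ``Outdoor MIMO wireless channels: models and performance prediction,'' \emph{IEEE Trans. Commun.}, vol. 50, 2002.
\bibitem{Mul} R. M\"uller, ``On the asymptotic eigenvalue distribution of concatenated vector-valued fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{Hoy} J. Hoydis, R. Couillet, and M. Debbah, ``Asymptotic analysis of double-scattering channels,'' in \emph{Proc. Asilomar Conf.}, 2011.
\bibitem{AIK} G. Akemann, J. Ipsen, and M. Kieburg, ``Products of rectangular random matrices: singular values and progressive scattering,'' \emph{Phys. Rev. E}, vol. 88, 2013.
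\bibitem{Zheng} Z. Zheng, L. Wei, R. Speicher, R. M\"uller, J. H\"am\"al\"ainen, and J. Corander, ``Outage capacity of Rayleigh product channels: a free probability approach,'' arXiv:1502.05516.
\bibitem{ZYS} X. Zhang, X. Yu, and S. Song, ``Outage probability and finite-SNR DMT analysis for IRS-aided MIMO systems: how large IRSs need to be?'' \emph{IEEE J. Sel. Topics Signal Process.}, vol. 16, 2022.
\bibitem{ZS} X. Zhang and S. Song, ``Asymptotic mutual information analysis for double-scattering MIMO channels: a new approach by Gaussian tools,'' arXiv:2207.12709.
\bibitem{GS} V. Gorin and Y. Sun, ``Gaussian fluctuations for products of random matrices,'' \emph{Amer. J. Math.}, vol. 144, 2022.
\bibitem{YB} S. Yang and J.-C. Belfiore, ``Diversity-multiplexing tradeoff of double scattering MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Tian} J. Tian, ``Small-ball asymptotics of Gaussian matrix products: open Fermi shells and the Grassmannian,'' arXiv:2611.22414.
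\bibitem{Kaz} P. Kazakopoulos, P. Mertikopoulos, A. Moustakas, and G. Caire, ``Living at the edge: a large deviations approach to the outage MIMO capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{CM} Y. Chen and M. McKay, ``Coulomb fluid, Painlev\'e transcendents, and the information theory of MIMO systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{LMC} S. Li, M. McKay, and Y. Chen, ``On the distribution of MIMO mutual information: an in-depth Painlev\'e based characterization,'' arXiv:1301.5033.
\bibitem{OS} A. Orlov and D. Scherbin, ``Hypergeometric solutions of soliton equations,'' \emph{Theor. Math. Phys.}, vol. 128, 2001.
\bibitem{BCCG} V. Bonzom, G. Chapuy, S. Charbonnier, and E. Garcia-Failde, ``Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces,'' arXiv:2206.14768.
\bibitem{CL} M. Crandall and P.-L. Lions, ``Two approximations of solutions of Hamilton--Jacobi equations,'' \emph{Math. Comp.}, vol. 43, 1984.
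\bibitem{ACKM} J. Ambj{\o}rn, L. Chekhov, C. Kristjansen, and Yu. Makeenko, ``Matrix model calculations beyond the spherical limit,'' \emph{Nucl. Phys. B}, vol. 404, 1993.
\bibitem{IK} J. Ipsen and M. Kieburg, ``Weak commutation relations and eigenvalue statistics for products of rectangular random matrices,'' \emph{Phys. Rev. E}, vol. 89, 2014.
\bibitem{BR} R. Bahadur and R. Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol. 31, 1960.
\bibitem{BKM} J. Baslingker, M. Krishnapur, and M. Madiman, ``Log-concavity in one-dimensional Coulomb gases and related ensembles,'' arXiv:2412.15116.
\bibitem{Pre} A. Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol. 34, 1973.
\bibitem{CS} M. Cule and R. Samworth, ``Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density,'' \emph{Electron. J. Statist.}, vol. 4, 2010.
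\end{thebibliography}

\end{document}
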